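\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The Complexity of Energy Minimizing Spring Embeddings]{The Complexity of Energy Minimizing Spring Embeddings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tutte, every convex placement of a face of a three-connected planar graph extends to a planar drawing, obtained by minimizing the sum of squared edge lengths. Urschel and Zikatanov asked which normalized convex placement makes this sum smallest. They gave a constant factor approximation for a class of mesh-like graphs, and left open whether the problem can be solved in polynomial time or is NP-hard. We prove that it is NP-hard, in its original form for simple, unweighted, three-connected planar graphs. We also prove that it has a polynomial time approximation scheme, with no regularity assumption on the graph. The hardness proof constructs a planar graph with exponentially many optimal embeddings, and encodes Subset Sum in the way a small perturbation breaks the tie. The approximation scheme reduces the problem to polynomially many convex quadratic programs.
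\end{abstract}

\maketitle

\section{Introduction}

A common way to draw a graph is to treat its edges as springs and look for a position of low energy. For Hall's energy \cite{Hall}, the sum of squared edge lengths, the best normalized drawing is given by two eigenvectors of the graph Laplacian (see \cite{Koren}). That drawing is easy to compute, but it may have crossings even when the graph is planar. Tutte \cite{Tutte} showed how to avoid them. If one face of a three-connected planar graph is pinned to a convex polygon and the other vertices are allowed to reach equilibrium, then the resulting drawing is planar.

Tutte's theorem leaves the polygon unspecified. Urschel and Zikatanov \cite{UZ} proposed to choose it by the same principle as the rest of the drawing, namely, to minimize energy over all convex polygons with a fixed mean and covariance. Using discrete trace theorems, they showed that the regular polygon is within a constant factor of optimal for graphs that resemble a cylindrical grid near the boundary, with a factor that depends on the quality of the resemblance. They posed the complexity of the problem as an open question, and remarked that a proof of NP-hardness seemed extremely difficult, since no known hard problem appears to be related to it. We are not aware of later progress on either the complexity or the approximation factor.

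In this work, we answer their question: the problem is NP-hard (Theorem \ref{thm:hard}). We also show that, for every $\varepsilon>0$ and every input graph, a convex embedding with energy at most $1+\varepsilon$ times the minimum can be found in polynomial time (Theorem \ref{thm:ptas}). Thus every fixed approximation factor greater than one can be achieved, and the factor one cannot, unless $\mathrm P=\mathrm{NP}$.

Several neighboring problems have been studied. Demaine, Hesterberg, Koehler, Lynch and Urschel \cite{DHKLU} proved hardness and approximation results for the Kamada--Kawai objective, and Chiu, Eppstein and Goodrich \cite{CEG} experimented with the choice of weights in spring embeddings. Minimizing a general quadratic form over nonnegative unit vectors \cite{MK}, or over a Grassmannian \cite{LLY}, is NP-hard. Those two results rely on the freedom to choose the quadratic form. Here the form is the Schur complement of a planar Laplacian, all of whose circular minors have prescribed signs \cite{CIM}, and the input contains no numbers at all.

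Our reduction starts from a small gadget with two stable positions. The two positions exert exactly the same forces on the rest of the graph, but have different second moments. Placing $N$ gadgets around a wheel gives a weighted graph with $2^N$ optimal embeddings, whose covariance matrices before normalization are an affine function of $N$ signs. A small change in three edge weights then favors the embedding whose covariance is closest to a prescribed matrix, and this is enough to encode Subset Sum. Finally, we simulate the weights to exponential accuracy by an unweighted three-connected graph. The approximation scheme rests on a simpler observation: projecting the boundary onto a smaller convex polygon never increases the energy.

The paper is organized as follows. In Section 2, we define the optimization problem and recall its connection to the Schur complement. In Section 3, we prove NP-hardness, first for weighted graphs and then for unweighted ones. In Section 4, we give the approximation scheme. Two longer proofs from Section 3 are in the appendix.

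\section{Convex Embeddings and the Schur Complement}

Here we fix notation and put the problem of \cite{UZ} in a form that is invariant under affine maps.

\subsection{Definitions and Notation}

Let $G=(V,E)$ be a connected graph with positive edge weights $w_{ij}$ and Laplacian $L_G$. Let $\Gamma\subset V$ be a cyclically ordered set of $m\ge3$ vertices, called the boundary. As in \cite{UZ}, $\mathcal G_n$ denotes the set of pairs $(G,\Gamma)$ in which $G$ is a simple, unweighted, three-connected planar graph of order $n>4$ and $\Gamma$ is the cycle bounding one of its faces.

Points of the plane are row vectors. An embedding is a matrix $X\in\R^{V\times2}$ with rows $X_i$, and $X_\Gamma$ is its restriction to $\Gamma$. We write
$$h(X)=\sum_{\{i,j\}\in E}w_{ij}|X_i-X_j|^2,\qquad \overline X=\frac1m\sum_{i\in\Gamma}X_i,\qquad C(X)=\sum_{i\in\Gamma}(X_i-\overline X)^T(X_i-\overline X).$$
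The embedding is \emph{normalized} if $\overline X=0$ and $C(X)=I$. We call $X_\Gamma$ \emph{convex} if its rows are, in order, the distinct corners of a convex polygon. We call it \emph{weakly convex} if its rows are not collinear and lie in cyclic order on the boundary of a compact convex set, where consecutive rows may coincide.

A quadratic form and its associated bilinear form are denoted by the same letter, and the value of a quadratic form on a matrix is the sum of its values on the columns. The symbols $\|\cdot\|_F$ and $\preceq$ denote the Frobenius norm and the positive semidefinite order.

\subsection{The Optimization Problem}

Let $\mathcal X$ be the set of normalized convex embeddings of $\Gamma$. The problem is to compute
\begin{equation}\label{eq:opt}
\OPT(G,\Gamma)=\min\{h(X)\;:\;X_\Gamma\in\mathrm{cl}(\mathcal X)\}.
\end{equation}
Let $S_G$ be the Schur complement of $L_G$ with respect to $V\setminus\Gamma$. It is the Laplacian of a weighted graph on $\Gamma$, and the least energy of an extension of $X_\Gamma$ to $V$ is
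\begin{equation}\label{eq:schur}
h_\Gamma(X_\Gamma)=\Tr(X_\Gamma^TS_GX_\Gamma)=\sum_{i<j}\big|[S_G]_{ij}\big|\,|X_i-X_j|^2
\end{equation}
(see \cite[Proposition 2.1]{UZ}, whose proof allows weights).

\begin{proposition}\label{prop:closure}
The set $\mathrm{cl}(\mathcal X)$ consists of the normalized weakly convex embeddings, and
\begin{equation}\label{eq:affine}
\OPT(G,\Gamma)=\min\big\{\Tr\big(C(X)^{-1}X^TS_GX\big)\;:\;X\in\R^{\Gamma\times2}\text{ weakly convex}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
A limit of elements of $\mathcal X$ is normalized, so the origin is interior to its convex hull. Its rows remain on the boundary of the hull, in weak cyclic order around the origin. Conversely, a weakly convex embedding can be made convex by an arbitrarily small change: slide coincident points apart along the boundary of the hull, and bend each side of the hull outward into a shallow parabolic arc. The normalization $X_i\mapsto(X_i-\overline X)C(X)^{-1/2}$ is continuous and preserves both kinds of convexity. This proves both statements.
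\end{proof}

In particular, if $S_G\preceq\lambda S_H$, then $\OPT(G,\Gamma)\le\lambda\OPT(H,\Gamma)$.

\section{Hardness for Planar Graphs}

Throughout this section, $N$ is a large even integer and
$$\delta=N^{-10},\qquad D=\frac{121}2,\qquad T=1+\frac1{2D}.$$
Asymptotic notation refers to $N\to\infty$, and all implied constants are absolute. We first construct a weighted graph whose optimal embeddings can be listed exactly. We then perturb it, and lastly remove the weights.

\subsection{A Gadget with Two Positions}

The gadget has boundary vertices $k=-61,\dots,61$. We call $\pm61$ the \emph{terminals} and $-40,0,40$ the \emph{sliders}. The vertices other than the sliders, in order, form a path called the \emph{track}. We give them coordinates $\xi_k=-\xi_{-k}$ by
$$\xi_1=s,\quad\xi_2=22,\quad\xi_{38}=28,\quad\xi_{39}=30,\quad\xi_{41}=50,\quad\xi_{42}=52,\quad\xi_{61}=D,$$
with linear interpolation for $2\le k\le38$ and for $42\le k\le61$. The number $s\in[19,21]$ is chosen below. If $s=20$, then the neighbors of each slider $k$ satisfy
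\begin{equation}\label{eq:centered}
\xi_{k\pm1}=k\pm d_k,\qquad\xi_{k\pm2}=k\pm(d_k+2),\qquad\text{where }d_{\pm40}=10,\ d_0=20.
\end{equation}
A track edge $\{k,l\}$ has weight $1/|\xi_k-\xi_l|$. In addition, there are \emph{weak} edges, of weight $\delta^{10}$. They join each slider $k$ to $k\pm1$, and join one new interior vertex to every vertex of the track. This interior vertex is always placed at the mean of its neighbors, which is its optimal position. For a vector $x$ on the gadget, let
$$q(x)=\sum_{\text{track and weak edges}}w_{kl}(x_k-x_l)^2-\delta^2\sum_{|k|\le60}x_k^2.$$

A \emph{state} is a triple $\sigma=(\sigma_{-40},\sigma_0,\sigma_{40})\in\{\pm1\}^3$. A vector is \emph{in state $\sigma$} if $x_k=x_{k+\sigma_k}$ for each slider $k$. Let $\xi^\sigma$ be the extension of $\xi$ that is in state $\sigma$, and let
$$\mu_\sigma=\sum_{|k|\le60}\xi^\sigma_k=10\sigma_{-40}+s\sigma_0+10\sigma_{40}.$$
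We call the two states $\pm(1,-1,1)$ \emph{balanced}. They are exchanged by the reflection $k\mapsto-k$, and for $s=20$ they are the only states with $\mu_\sigma=0$. Define
\begin{equation}\label{eq:green}
y^\sigma_k=\sum_{|l|\le60}g(\xi^\sigma_k,\xi^\sigma_l),\qquad g(\xi,\xi')=\frac{D^2-\xi\xi'}{2D}-\frac{|\xi-\xi'|}2.
\end{equation}
Here $g$ is the Green function of the track with zero values at the terminals. As a function of $\xi$, the vector $y^\sigma$ starts with slope $D-\mu_\sigma/(2D)$. Its slope drops by two at each track vertex that carries a slider, and by one at every other inner vertex of the track.

\begin{lemma}\label{lem:gadget}
There are numbers $s=20+O(\delta^2)$, $\alpha=\frac1{2D}+O(\delta^2)$ and $\beta=D\delta^2+O(\delta^4)$ such that the following holds for both balanced states $\sigma$. Among the vectors in state $\sigma$ with terminal values $x_{\pm61}=a\pm bD$, the form $q$ has a unique minimizer $x$, and
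\begin{gather}
q(x)=\alpha(x_{61}-x_{-61})^2-\beta(x_{61}^2+x_{-61}^2),\label{eq:response}\\
x_k=a+b\xi_k^\sigma+\delta^2ay_k^\sigma+O(\delta^4|a|+\delta^2|b|),\qquad \delta^2\sum_{|k|\le60}x_k=2\beta a.\label{eq:ext}
\end{gather}
\end{lemma}

\begin{proof}
Write $x=a+b\xi^\sigma+f$, where $f$ vanishes at the terminals. The track energy of $x$ is $2Db^2$ plus that of $f$. The form $q$ is positive definite on such $f$, uniformly in $s$, and the minimizer satisfies
$$f_k=\delta^2\sum_{|l|\le60}g(\xi_k^\sigma,\xi_l^\sigma)x_l+O\big(\delta^{10}(|a|+|b|)\big).$$
This gives the expansion in \eqref{eq:ext}. The minimum is a quadratic form in $(a,b)$, equal to
$$\big(2D+O(\delta^2)\big)b^2-\big(2D\delta^2+O(\delta^4)\big)a^2-2\delta^2\big(\mu_\sigma+O(\delta^2)\big)ab.$$
For $\sigma=(1,-1,1)$ we have $\mu_\sigma=20-s$. By the intermediate value theorem, the coefficient of $ab$ vanishes for some $s=20+O(\delta^2)$. The reflection exchanges the balanced states and replaces $b$ by $-b$, so for this $s$ the two states have exactly the same minimum. This proves \eqref{eq:response}.

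By minimality, $q(x,x')$ depends only on the terminal values of a vector $x'$ in state $\sigma$, and is given by the bilinear version of \eqref{eq:response}. Taking $x'=\mathbf1$ gives the last identity.
\end{proof}

The coefficient of $ab$ is a fixed rational function of $s$ and $\delta$. Bisection therefore computes $B$ bits of $s$, $\alpha$ and $\beta$ in time $\poly(N,B)$.

\subsection{A Weighted Graph with Many Optimal Embeddings}

Choose angles
$$\theta_j=\frac{2\pi j}N+\tau_j,\qquad|\tau_j|\le\delta^3,\qquad\tau_{j+N/2}=\tau_j,\qquad j\in\mathbb Z/N\mathbb Z.$$
On the unit circle, mark the endpoints of the $N$ arcs $[\theta_j-D\delta,\theta_j+D\delta]$, and divide each of the $N$ remaining arcs into $\lceil4\pi/(N\delta)\rceil$ equal parts. Each part has length $(\frac12+o(1))\delta$. The resulting points $P_i$, in cyclic order, form the \emph{frame}, which is symmetric about the origin. Let $\phi_i$ be the angle from $P_i$ to $P_{i+1}$, and put
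$$c_i=\frac{T\delta}{\sin\phi_i},\qquad\nu_i=T\delta\Big(\tan\frac{\phi_{i-1}}2+\tan\frac{\phi_i}2\Big).$$
Comparing radial and tangential components gives
\begin{equation}\label{eq:equil}
c_i(P_i-P_{i+1})+c_{i-1}(P_i-P_{i-1})=\nu_iP_i.
\end{equation}

The graph $H$ is a wheel, with the frame as its rim and with a hub $o$, together with $N$ gadgets drawn outside the rim. The terminals $\pm61$ of gadget $j$ are the frame vertices at angles $\theta_j\pm D\delta$. We call the rim edge between them a \emph{chord}, and the other rim edges \emph{ordinary}. The weights on the wheel are
$$\begin{array}{ll}
\text{ordinary edge:}&c_i=2T+o(1),\\[2pt]
\text{chord:}&c_i-\alpha=\frac1{4D^2}+O(\delta^2),\\[2pt]
\text{spoke to a terminal:}&\delta^2+\beta-\nu_i=\big(\frac14-\frac1{8D}+o(1)\big)\delta^2,\\[2pt]
\text{any other spoke:}&\delta^2-\nu_i=\big(1-\frac T2+o(1)\big)\delta^2.
\end{array}$$
All weights are positive, and every inner face of $H$ is a triangle. The outer cycle $\Gamma$ is the rim with each chord replaced by the path $-61,\dots,61$. It has $m=(4\pi+o(1))/\delta$ vertices. The \emph{core} is the cycle obtained by replacing each chord by the track instead.

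Since $h$ and $C$ are translation invariant, we always place the hub at the origin. Define
$$F(x)=\langle L_Hx,x\rangle-\delta^2\sum_{i\in\Gamma}x_i^2+\frac{\delta^2}m\Big(\sum_{i\in\Gamma}x_i\Big)^2,\qquad\text{so that}\qquad F(X)=h(X)-\delta^2\Tr C(X).$$

A \emph{balanced state of $H$}, again denoted by $\sigma$, assigns a state $\varepsilon_j\cdot(1,-1,1)$, $\varepsilon_j=\pm1$, to each gadget $j$. Let $X^\sigma$ be the embedding that equals $P$ on the frame and is extended to each gadget, column by column, by Lemma \ref{lem:gadget}. Put $u_j=(\cos\theta_j,\sin\theta_j)$ and $v_j=(-\sin\theta_j,\cos\theta_j)$. By \eqref{eq:ext}, on gadget $j$ we have
\begin{equation}\label{eq:shape}
X^\sigma_k\cdot v_j=\delta\xi^\sigma_k+O(\delta^3),\qquad X^\sigma_k\cdot u_j=\cos(D\delta)+\delta^2y^\sigma_k+O(\delta^4).
\end{equation}
Finally, let
$$M_\sigma=C(X^\sigma),\qquad z_\sigma=\sum_j\varepsilon_je^{2\mathrm i\theta_j},\qquad R(z)=\begin{pmatrix}-\operatorname{Im}z&\operatorname{Re}z\\ \operatorname{Re}z&\operatorname{Im}z\end{pmatrix}.$$

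\begin{lemma}\label{lem:states}
For every balanced state $\sigma$ of $H$,
\begin{enumerate}
\item $X_\Gamma^\sigma$ is weakly convex and $\overline{X^\sigma}=0$;
\item $F(x,x')=0$ whenever $x$ is a column of $X^\sigma$ and $x'$ is in state $\sigma$;
\item $M_\sigma=M_0+\omega R(z_\sigma)$, where $M_0=\frac m2I+O(N\delta^2)$ and $\omega=-64000\,\delta^3+O(\delta^5)$ do not depend on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use coordinates $(v_j,u_j)$ near gadget $j$. By \eqref{eq:shape}, the slopes of the track edges decrease strictly from $(D+o(1))\delta$ to $-(D+o(1))\delta$. The ordinary edges before and after the track have slopes $\pm(D+\frac14+o(1))\delta$. Hence the core turns in the same direction at every vertex. It also winds monotonically once around the origin, so it is a convex polygon. Each slider coincides with a neighbor, so $X^\sigma_\Gamma$ is weakly convex. By \eqref{eq:ext}, the sum of the non-terminal points of gadget $j$ is a fixed multiple of $u_j$, whatever its state. Central symmetry gives $\overline{X^\sigma}=0$.

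(2) By (1), the last term of $F$ does not contribute. By \eqref{eq:response} and the choice of weights,
$$F(x,x')=\sum_ic_i(x_{i+1}-x_i)(x'_{i+1}-x'_i)-\sum_i\nu_ix_ix_i',$$
where the sums run over the frame. This vanishes by \eqref{eq:equil}.

(3) The two positions of gadget $j$ are mirror images in the line spanned by $u_j$. Their contributions to $M_\sigma$ therefore differ only in the term $\varepsilon_j\omega(u_j^Tv_j+v_j^Tu_j)=\varepsilon_j\omega R(e^{2\mathrm i\theta_j})$, where
$$\omega=\sum_{|k|\le60}(X^\sigma_k\cdot u_j)(X^\sigma_k\cdot v_j)\qquad\text{in the state }(1,-1,1).$$
We have $\sum_kX_k^\sigma\cdot v_j=0$ by \eqref{eq:ext}, and so $\omega=\delta^3\sum_k\xi_k^\sigma y_k^\sigma+O(\delta^5)$. Since $\mu_\sigma=O(\delta^2)$ and $\xi_k^\sigma$ is nondecreasing in $k$, formula \eqref{eq:green} shows that, up to $O(\delta^2)$, the last sum equals
$$-\frac12\sum_{k<l}\big((\xi_l^\sigma)^2-(\xi_k^\sigma)^2\big)=-\sum_kk(\xi_k^\sigma)^2=-40\,(50^2-30^2)=-64000.$$
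The matrix $M_0$ is the average of all the $M_\sigma$, and has trace $m+O(N\delta^2)$. If all $\tau_j$ vanish, it is scalar, by rotational symmetry. The shifts $\tau_j$ change it by $O(m\delta^3)=O(\delta^2)$.
\end{proof}

By (2), the normalization of each $X^\sigma$ has energy exactly $2\delta^2$. The following theorem says that these $2^N$ embeddings are globally optimal, and that every nearly optimal embedding is close to one of them. Its proof is in Appendix \ref{app:rigid}.

\begin{theorem}\label{thm:rigid}
Let $X$ be an embedding of $H$ with $X_\Gamma$ weakly convex and $C(X)=\frac m2I$. Then $F(X)\ge0$. If $F(X)\le\delta^5$, then there are a balanced state $\sigma$ and a matrix $A\in\R^{2\times2}$ with
$$\max_{i\in\Gamma}|X_i-X_i^\sigma A|=O\big(\sqrt{F(X)/\delta}\,\big).$$
\end{theorem}

\subsection{Hardness for Weighted Graphs}

An instance of Subset Sum consists of nonnegative integers $a_0,\dots,a_{p-1},b$, written in binary. It is solvable if some of the $a_l$ sum to $b$, and deciding this is NP-complete \cite{Karp}. After padding with zeros, we may assume that $p$ is a large power of three. Set
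$$N=6p,\qquad\zeta=e^{2\pi\mathrm i/(3p)},\qquad a=1+b+\sum_la_l,\qquad\tau=\delta^3(4p)^{-2p}a^{-2},$$
and construct $H$ with the shifts $\tau_j=\tau\,a_{j\bmod p}\operatorname{Re}\zeta^j$. Write $\zeta_j=e^{2\mathrm i\theta_j}=\zeta^je^{2\mathrm i\tau_j}$, and define the target
$$z_*=6\mathrm i\tau b-2\sum_{j=0}^{p-1}\zeta_j.$$

\begin{lemma}\label{lem:subset}
If the instance is solvable, then $\min_\sigma|z_\sigma-z_*|=o(\tau)$. Otherwise, $\min_\sigma|z_\sigma-z_*|\ge\tau$.
\end{lemma}

\begin{proof}
Since $\zeta_{j+3p}=\zeta_j$, the numbers $(z_\sigma-z_*)/2$ are exactly those of the form
\begin{equation}\label{eq:comb}
\sum_{j=0}^{3p-1}n_j\zeta_j-3\mathrm i\tau b,\qquad n_j\in\{0,1,2\}\text{ for }j<p,\quad n_j\in\{-1,0,1\}\text{ for }j\ge p.
\end{equation}
The algebraic integer $\sum_jn_j\zeta^j$ lies in a field of degree $2p$, and its conjugates have modulus at most $4p$. If it is nonzero, then its modulus is at least $(4p)^{-2p}$, and \eqref{eq:comb} has modulus at least $(4p)^{-2p}-O(\tau a)\ge\tau$.

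The minimal polynomial of $\zeta$ is $1+x^p+x^{2p}$. Thus $\sum_jn_j\zeta^j=0$ if and only if $n_l=n_{l+p}=n_{l+2p}$ for all $l<p$, and the possible common values are $0$ and $1$. For each $l<p$,
$$\zeta_l+\zeta_{l+p}+\zeta_{l+2p}=2\mathrm i\tau a_l\sum_{j\in\{l,l+p,l+2p\}}\frac{\zeta^{2j}+1}2+O(\tau^2a_l^2)=3\mathrm i\tau a_l+O(\tau^2a_l^2).$$
In this case, then, \eqref{eq:comb} equals $3\mathrm i\tau(\sum_{l<p}n_la_l-b)+O(\delta^3\tau)$, and the lemma follows.
\end{proof}

We now break the tie between the balanced states. Let $M_*=M_0+\omega R(z_*)$. Choose three frame vertices at angles within $o(1)$ of $0$, $\pi/3$ and $2\pi/3$. Their matrices $P_i^TP_i$ form a well conditioned basis of the symmetric $2\times2$ matrices, so
$$M_*^2=\sum_i\gamma_iP_i^TP_i,\qquad\gamma_i=O(m^2).$$
Put $\eta=\tau^5$, and let $H'$ be obtained from $H$ by adding $\eta\gamma_i$ to the weights of these three spokes. Since $\tau$ is smaller than every fixed power of $1/N$, all weights of $H'$ lie between $\delta^{10}$ and a constant.

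\begin{theorem}\label{thm:weighted}
Let $\kappa=\eta\,\omega^2\tau^2/m$ and $t_0=2\delta^2+\eta\Tr M_0$. If the instance is solvable, then $\OPT(H',\Gamma)\le t_0+\kappa$. Otherwise, $\OPT(H',\Gamma)\ge t_0+3\kappa$.
\end{theorem}

\begin{proof}
Let $\Phi(\sigma)=\Tr(M_\sigma^{-1}M_*^2)$. The number $\frac m2\OPT(H',\Gamma)$ is the least energy in $H'$ of a weakly convex embedding $X$ with $C(X)=\frac m2I$. This energy is
\begin{equation}\label{eq:pert}
\delta^2m+F(X)+\eta\sum_i\gamma_i|X_i|^2.
\end{equation}
For $X=X^\sigma A$, we have $F(X)=0$, and the last sum is $\Tr(M_*^2AA^T)$. Taking $A=\sqrt{m/2}\,M_\sigma^{-1/2}$ gives $\OPT(H',\Gamma)\le2\delta^2+\eta\Phi(\sigma)$.

Conversely, let $X$ be optimal for $H'$. The weights of $H$ and $H'$ agree up to a factor $1+\eta\poly(N)$, so the upper bound implies $F(X)\le\eta\poly(N)\le\delta^5$. Theorem \ref{thm:rigid} supplies $\sigma$ and $A$ such that, up to errors of size $\sqrt\eta\poly(N)$, we have $X_\Gamma=X_\Gamma^\sigma A$, hence $A^TM_\sigma A=\frac m2I$, and hence $AA^T=\frac m2M_\sigma^{-1}$. Using $F(X)\ge0$ in \eqref{eq:pert}, we obtain
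$$\Big|\OPT(H',\Gamma)-2\delta^2-\eta\min_\sigma\Phi(\sigma)\Big|\le\eta^{3/2}\poly(N)=o(\kappa).$$
The matrices $M_\sigma$, $M_*$ and $M_0$ have the same trace, and $\|R(z)\|_F^2=2|z|^2$. Therefore
$$\Phi(\sigma)-\Tr M_0=\Tr\big((M_\sigma-M_*)M_\sigma^{-1}(M_\sigma-M_*)\big)=(4+o(1))\frac{\omega^2}m|z_\sigma-z_*|^2.$$
Lemma \ref{lem:subset} completes the proof.
\end{proof}

\subsection{Hardness for Unweighted Three-Connected Graphs}

The gap $\kappa$ is exponentially small, so the weights must be simulated very accurately. Small planar graphs with a prescribed effective resistance can be built from continued fractions (see Chan, Kontorovich and Pak \cite{CKP}), but substituting such a graph for an edge creates a cut of size two. In Appendix \ref{app:unweight} we give a construction that avoids this.

\begin{lemma}\label{lem:unweight}
Let $H$ be a simple plane graph of order at most $K$, bounded by a cycle $\Gamma$, with triangular inner faces and rational weights in $[1/K,K]$. Given $B\in\mathbb N$, one can construct a pair $(G,\Gamma)\in\mathcal G_n$ with $n\ge B$, and an integer $\Lambda>0$, such that
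$$(1-2^{-B})\Lambda S_H\preceq S_G\preceq(1+2^{-B})\Lambda S_H.$$
The time is polynomial in $K$, $B$ and the input length. Every inner face of $G$ has at most four edges.
\end{lemma}

Together, Theorem \ref{thm:weighted} and Lemma \ref{lem:unweight} give the main result of this section.

\begin{theorem}\label{thm:hard}
Given $(G,\Gamma)\in\mathcal G_n$ and a rational number $t$, it is NP-hard to decide whether $\OPT(G,\Gamma)\le t$. For every fixed $c>0$, it is NP-hard to approximate $\OPT(G,\Gamma)$ within a factor $1+2^{-n^c}$. Both statements hold even if every face other than $\Gamma$ has at most four edges.
\end{theorem}

\begin{proof}
In Theorem \ref{thm:weighted}, $t_0+3\kappa<1$, and $\log(1/\kappa)$ is polynomial in the length of the Subset Sum instance. Choose a polynomially bounded $B$ with $2^{-\min\{B,B^c\}}\le\kappa/100$. The weights of $H'$ and the number $t_0+2\kappa$ can be computed to relative error $2^{-B}$ in polynomial time. Apply Lemma \ref{lem:unweight} to the rounded weights, with $K=\poly(N)$, and let $t$ be $\Lambda$ times the rounded value of $t_0+2\kappa$. By \eqref{eq:affine}, $\OPT(G,\Gamma)/\Lambda$ is within $\kappa/10$ of $\OPT(H',\Gamma)$. Hence $\OPT(G,\Gamma)\le(1-\kappa/2)t$ if the instance is solvable, and $\OPT(G,\Gamma)\ge(1+\kappa/2)t$ otherwise. Since $n\ge B$, both claims follow.
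\end{proof}

\section{An Approximation Scheme}

In this section, $G$ is any connected graph with positive rational weights, and $\Gamma$ is any cyclically ordered set of $m\ge3$ vertices. By \eqref{eq:schur}, we need only consider embeddings of $\Gamma$. Let $\varepsilon$ be smaller than a suitable absolute constant, with $1/\varepsilon$ an integer.

\subsection{Structure of Nearly Optimal Embeddings}

Problem \eqref{eq:opt} has two non-convex constraints: the convexity of the polygon and the normalization. The next two lemmas allow us to replace each by linear constraints, at the price of a search.

\begin{lemma}\label{lem:project}
Let $X\in\mathrm{cl}(\mathcal X)$. There are a convex polygon $K'$ with at most $\lceil2\pi/\varepsilon\rceil+1$ corners, all in $\frac\varepsilon{3m}\mathbb Z^2\cap[-1,1]^2$, and an embedding $X'$ whose rows lie in weak cyclic order on $\partial K'$, such that
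$$h_\Gamma(X')\le h_\Gamma(X)\qquad\text{and}\qquad\|X'-X\|_F\le3\varepsilon.$$
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of the rows of $X$. It contains the origin and lies in the unit disk. The rows have variance $1/m$ in every direction, so $K$ has width at least $2/\sqrt m$. The inradius of a plane convex body is at least a third of its width, so $K$ contains a disk of radius $2/(3\sqrt m)$. Shrinking this disk toward a point $z\in K$ by the factor $\varepsilon/(2\sqrt m)$ gives a disk of radius $\varepsilon/(3m)$. Thus the interior of $K$ contains a grid point within distance $\varepsilon/\sqrt m$ of $z$.

Divide the plane into $\lceil2\pi/\varepsilon\rceil$ equal sectors at the origin. Select the origin, and a row of largest norm in each sector that contains a row. Let $K'$ be the convex hull of grid points chosen as above for the selected points. Each $X_i$ is within $\varepsilon|X_i|$ of the segment from the origin to the selected row in its sector. So the point $X_i'$ of $K'$ nearest to $X_i$ satisfies
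$$|X_i'-X_i|\le\varepsilon|X_i|+\varepsilon/\sqrt m,$$
and $\|X'-X\|_F\le(\sqrt2+1)\varepsilon$. In particular, the rows of $X'$ are not collinear.

Nearest point projection onto a convex set is $1$-Lipschitz, so $h_\Gamma(X')\le h_\Gamma(X)$ by \eqref{eq:schur}. The outer normal rays of $K'$ sweep out its exterior in cyclic order, and each meets $\partial K$ exactly once. Hence the projection from $\partial K$ to $\partial K'$ preserves weak cyclic order.
\end{proof}

The second lemma uses Birg\'e's idea \cite{Birge} of approximating a monotone function on blocks of geometrically growing length.

\begin{lemma}\label{lem:net}
In time $(m/\varepsilon)^{O(1/\varepsilon)}$, one can list a set $\mathcal N$ of rational vectors orthogonal to $\mathbf1$ such that each column of each $X\in\mathrm{cl}(\mathcal X)$ is within distance $O(\sqrt\varepsilon)$ of $\mathcal N$.
\end{lemma}

\begin{proof}
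By weak convexity, $\Gamma$ can be cut into at most four arcs, on each of which a given column has constant sign and monotone absolute value. There are $O(m^4)$ choices of arcs, signs and directions. It therefore suffices to approximate a sequence $x_1\ge x_2\ge\dots\ge0$ of length at most $m$ and norm at most one.

Split the indices into consecutive blocks, where a block starting at $i$ has length $\max\{1,\lfloor\varepsilon i\rfloor\}$ and the last block may be shorter. Replace each entry by the last entry of its block. Since $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$, the squared error is at most $\varepsilon\sum_ii(x_i^2-x_{i+1}^2)\le\varepsilon$. Next, round each value down to a power of $1+\varepsilon$, or to zero if it is less than $\varepsilon/m$. This adds an error $O(\varepsilon)$.

The number of blocks and the number of possible values are both $O(\varepsilon^{-1}\log(m/\varepsilon))$. The rounded sequence is monotone, so the number of possibilities is at most two to the power of their sum, which is $(m/\varepsilon)^{O(1/\varepsilon)}$. Finally, subtract from each listed vector its mean. This does not increase its distance to a vector orthogonal to $\mathbf1$.
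\end{proof}

\subsection{The Algorithm}

The algorithm runs through all choices of
\begin{enumerate}
\item a grid polygon $K'$ as in Lemma \ref{lem:project};
\item a division of $\Gamma$ into consecutive, possibly empty, arcs, assigned in cyclic order (in either orientation) to the sides of $K'$;
\item a matrix $Y$ with two columns from $\mathcal N$;
\item a $2\times2$ matrix $Q$ with entries in $\varepsilon\mathbb Z\cap[-2,2]$.
\end{enumerate}
For each choice, it minimizes $h_\Gamma(X)$ subject to two conditions: the points of each arc lie in weak order on the assigned side, and every entry of $Y^TX-Q$ has absolute value at most $7\varepsilon$. These conditions are linear, so this is a convex quadratic program with rational data, which can be solved exactly in polynomial time \cite{KTK}. Among the solutions with $C(X)$ invertible, the algorithm keeps one that minimizes $\Tr(C(X)^{-1}X^TS_GX)$. It then makes this embedding convex by the perturbation in Proposition \ref{prop:closure}.

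\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1)$, one can compute a convex embedding of $\Gamma$ whose normalization $X$ satisfies
$$h_\Gamma(X)\le(1+\varepsilon)\OPT(G,\Gamma),$$
in time $(m/\varepsilon)^{O(1/\varepsilon)}$ times a fixed polynomial in the input length. If $(G,\Gamma)\in\mathcal G_n$, then the spring embedding with this boundary is planar.
\end{theorem}

\begin{proof}
It suffices to obtain the factor $1+O(\varepsilon)$ for small $\varepsilon$. There are $(m/\varepsilon)^{O(1/\varepsilon)}$ choices, and every solution with $C(X)$ invertible is weakly convex.

Let $X^*\in\mathrm{cl}(\mathcal X)$ be optimal. Take $K'$, $X'$ and the arcs from Lemma \ref{lem:project}, take $Y$ with $\|Y-X^*\|_F=O(\sqrt\varepsilon)$, and let $Q$ be $Y^TX^*$ rounded to $\varepsilon\mathbb Z$. The columns of $Y$ have norm at most two, so $X'$ is feasible for the corresponding program. Its solution $\widehat X$ therefore satisfies
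$$h_\Gamma(\widehat X)\le\OPT(G,\Gamma)\qquad\text{and}\qquad Y^T(\widehat X-X^*)=O(\varepsilon).$$
Let $\Pi$ be the orthogonal projection onto the column space of $Y$. Since $Y^TY=I+O(\sqrt\varepsilon)$, we have $\|\Pi(\widehat X-X^*)\|_F=O(\varepsilon)$. Also, $\|(I-\Pi)X^*\|_F^2\le\|X^*-Y\|_F^2=O(\varepsilon)$, and so $(X^*)^T\Pi X^*=I+O(\varepsilon)$. The columns of $Y$ are orthogonal to $\mathbf1$, which gives
$$C(\widehat X)\succeq\widehat X^T\Pi\widehat X\succeq(1-O(\varepsilon))I.$$
Hence normalizing $\widehat X$ multiplies its energy by at most $1+O(\varepsilon)$, and the embedding kept by the algorithm is at least as good. That embedding is rational, of bit length polynomial in $1/\varepsilon$ and the input length. A final perturbation with polynomially many bits therefore makes it convex and changes the objective in \eqref{eq:affine} by a factor of at most $1+\varepsilon$. The last statement is Tutte's theorem \cite{Tutte}.
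\end{proof}

Theorems \ref{thm:hard} and \ref{thm:ptas} do not decide whether the running time can also be made polynomial in $1/\varepsilon$, because the gap in our reduction is exponentially small. The reduction also uses vertices of large degree, and we do not know whether the problem remains hard when the degree is bounded.

\appendix

\section{Technical Hardness Proofs}

\subsection{The Optimal Embeddings of $H$}\label{app:rigid}

Recall that all vectors vanish at the hub. Define
$$\|x\|^2=\sum_{\text{core edges }\{i,l\}}(x_i-x_l)^2+\delta^2\sum_{i\in\Gamma}x_i^2,\qquad|x|_\infty=\max_{i\in\Gamma}|x_i|.$$
We first treat vectors that are already in a balanced state.

\begin{lemma}\label{lem:coercive}
Let $x$ be in a balanced state $\sigma$. Then $|x|_\infty=O(\delta^{-1/2}\|x\|)$ and $F(x)\ge0$. If $x_\Gamma$ is orthogonal to the columns of $X^\sigma_\Gamma$, then $F(x)\ge c\|x\|^2$ for an absolute constant $c>0$.
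\end{lemma}

\begin{proof}
Assign to each frame vertex its angle, and to vertex $k$ of gadget $j$ the angle $\theta_j+\delta\xi^\sigma_k$. Let $f$ be the piecewise linear function on $\R/2\pi\mathbb Z$ that interpolates $x$. Every core edge spans an angle of order $\delta$, so $\|x\|^2$ is comparable to $\delta\|f\|_{H^1}^2$. The bound on $|x|_\infty$ is then the Sobolev inequality on the circle.

A core edge that spans an angle $\phi$ has weight at least $\delta/\phi$. Apart from $O(N)=o(m)$ exceptions, the vertices of $\Gamma$ have spacing $(\frac12+o(1))\delta$ and spokes of weight $(1-\frac T2+o(1))\delta^2$. Discarding the other edges and comparing sums with integrals gives
$$\delta^{-1}F(x)\ge\int(f')^2-T\int f^2+\frac1\pi\Big(\int f\Big)^2-o\big(\|f\|^2_{H^1}\big).$$
Since $T<2$, the integral expression is at least a constant multiple of $\|f\|^2_{H^1}$ on the span of the Fourier modes other than $\pm1$. If $x_\Gamma$ is orthogonal to the columns of $X_\Gamma^\sigma$, then the coefficients of the modes $\pm1$ are $o(\|f\|_{H^1})$. This proves the last claim. The inequality $F(x)\ge0$ for general $x$ follows from Lemma \ref{lem:states}(2).
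\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We may assume $F(X)\le\delta^5$, so that $h(X)=\delta^2m+F(X)=O(\delta)$. In Steps 1--3 we show that $X$ is close to a circle. In Steps 4 and 5 we compute the terms of order $\delta^4$ in $F(X)$, which force the sliders to be near a balanced state. In Step 6 we move them exactly into that state. When a slider $k$ is understood, we write $E=X_k$ and $E^\pm=X_{k\pm1}$.

\smallskip
\emph{Step 1: The sliders stay near the core.}
The core has $O(1/\delta)$ edges, with weights bounded below. Each therefore has length $O(\sqrt\delta)$, and their total length is $O(1)$. The spokes have total weight of order $\delta$, so some core point, and hence every core point, has norm $O(1)$. Since $\sum_\Gamma|X_i-\overline X|^2=m$, also $|\overline X|=O(1)$. We claim that, for each slider,
\begin{equation}\label{eq:near}
|E-E^\pm|=O(|E^+-E^-|).
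\end{equation}
This is clear if $E$ coincides with a neighbor, or if the angle $\psi$ of the polygon at $E$ is at least $\pi/2$. Otherwise, all boundary points lie in a wedge of angle $\psi<\pi/2$ at $E$. Their squared distances to a line bounding the wedge sum to at least $m/2$, so
$$\frac m2\le\sin^2\psi\sum_{i\in\Gamma}|X_i-E|^2=m\sin^2\psi\,\big(1+|E-\overline X|^2\big).$$
Since $|E-E^\pm|\sin\psi\le|E^+-E^-|$, we get $|E-E^\pm|\le\sqrt2\,(1+|E-\overline X|)\,|E^+-E^-|$. As $|E^+-E^-|=o(1)$, this gives first $|E|=O(1)$ and then \eqref{eq:near}.

\smallskip
\emph{Step 2: A first estimate for the core.}
Fix any balanced state $\rho$ of $H$, and let $X'$ be obtained from $X$ by moving the sliders into state $\rho$. Write $X'=X^\rho A+U$, where the columns of $U_\Gamma$ are orthogonal to those of $X^\rho_\Gamma$. Then $A=O(1)$. By \eqref{eq:near}, each slider moves a distance $O(\delta+\|U\|)$, and this changes $F$ by $O(\delta^2)$ times that distance. By Lemmas \ref{lem:states}(2) and \ref{lem:coercive},
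$$c\|U\|^2\le F(U)=F(X')\le\delta^5+O\big(N\delta^2(\delta+\|U\|)\big).$$
Thus $\|U\|=O(N\delta^{3/2})=o(\delta)$ and $|U|_\infty=O(N\delta)$, and each slider moves by $O(\delta)$. Consequently,
$$A^TM_\rho A=C(X')-C(U)=\frac m2I+O(N^2\delta),$$
and so $A^TA=I+O(N^2\delta^2)$. After an orthogonal transformation of $X$, we may assume $A=I+O(N^2\delta^2)$. Put $W=X'-X^\rho$. Since $\|X^\rho\|=O(\sqrt\delta)$, we have $\|W-U\|=O(N^2\delta^{5/2})=O(\delta^2)$. Hence
\begin{equation}\label{eq:W}
\|W\|=o(\delta),\qquad F(X')=F(W)\ge\frac c2\|W\|^2-O(\delta^4).
\end{equation}
Let $E'$ denote the position of a slider in $X'$. Using $|\overline{X'}|\le|W|_\infty$ and $|\overline X-\overline{X'}|=O(N\delta^2)$, we find
\begin{equation}\label{eq:move}
F(X)=F(W)-\delta^2\sum_{\text{sliders}}\big(|E|^2-|E'|^2\big)+O\big(N\delta^{5/2}\|W\|+N^2\delta^5\big).
\end{equation}

\smallskip
\emph{Step 3: A sharper estimate.}
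Fix a gadget, write $(v,u)=(v_j,u_j)$, and define $y=y^\rho+\delta^{-2}\,W\cdot u$ on its track. If $\Delta$ denotes the difference along a track edge, then \eqref{eq:shape} gives
\begin{equation}\label{eq:edges}
\begin{aligned}
X\cdot v&=\delta\xi+O(\delta^3+|W|_\infty),&\qquad\Delta X\cdot v&=\delta\,\Delta\xi+O(\delta^3+\|W\|),\\
X\cdot u&=1+O(\delta^2+|W|_\infty),&\Delta X\cdot u&=\delta^2\Delta y+O(\delta^4).
\end{aligned}
\end{equation}
The convex hull of $X_\Gamma$ is within $o(1)$ of the unit disk. Near the gadget, its boundary is therefore the graph of a concave function in the coordinates $(v,u)$. For each slider $k$, we can write
$$E=(1-t)E^-+tE^++eu,\qquad t=t_k\in[0,1],\quad e\ge0.$$
Let $\ell=(E^+-E^-)\cdot v$, and let $r^-,r,r^+$ be the slopes of the track edges $\{k-2,k-1\}$, $\{k-1,k+1\}$, $\{k+1,k+2\}$. Concavity gives $e\le t\ell(r^--r)$ and $e\le(1-t)\ell(r-r^+)$. Averaging with weights $1-t$ and $t$,
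\begin{equation}\label{eq:pocket}
e\le t(1-t)\,\ell\,(r^--r^+).
\end{equation}
We also have the identity
\begin{equation}\label{eq:square}
|E|^2=(1-t)|E^-|^2+t|E^+|^2-t(1-t)|E^+-E^-|^2+e\,(2E\cdot u-e).
\end{equation}
By \eqref{eq:edges} and \eqref{eq:pocket}, the quantities $e$, $|E^+-E^-|^2$ and $|E^+|^2-|E^-|^2$ are all $O(\delta^2+\|W\|)$, and so is $|E|^2-|E'|^2$. Now \eqref{eq:W} and \eqref{eq:move} give $\|W\|^2=O(N\delta^4+N\delta^2\|W\|)$. Therefore
\begin{equation}\label{eq:sharp}
\|W\|=O(N\delta^2),\qquad|W|_\infty=O(N\delta^{3/2}),\qquad\Delta y=O(N).
\end{equation}

For a vector $f$ on the track, let
$$\Theta_k(f)=\frac{f_{k-1}-f_{k-2}}2-\frac{f_{k+2}-f_{k+1}}2.$$
For $s=20$, this is the total drop in the slope of $f$ at $k-1$ and $k+1$. Substituting \eqref{eq:sharp} in \eqref{eq:edges}--\eqref{eq:square}, and using \eqref{eq:centered} and $N\sqrt\delta=N^{-4}$, we obtain
\begin{gather}
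|E^+|^2-|E^-|^2=\delta^2\big[(2y+\xi^2)_{k+1}-(2y+\xi^2)_{k-1}+O(N^{-4})\big],\label{eq:diff}\\
|E|^2\le(1-t)|E^-|^2+t|E^+|^2-t(1-t)\,\delta^2\big[4d_k\big(d_k-\Theta_k(y)\big)-O(N^{-4})\big].\label{eq:round}
\end{gather}

\smallskip
\emph{Step 4: Separating the gadgets.}
Let $\mathcal D_j$ be the energy on the track and chord of gadget $j$, and let $F_0=F-\sum_j\mathcal D_j$. Define $\|\cdot\|_*$ like $\|\cdot\|$, but with the track edges omitted. Then $|F_0(x,x')|=O(\|x\|_*\|x'\|_*)$.

Define $Z$ as follows. On each gadget, $Z$ is $W$ minus the value of $W$ at the terminal $-61$. After the terminal $61$, it decreases linearly to zero along the next $N^5$ ordinary edges, and it vanishes elsewhere. There is room for this, since consecutive gadgets are more than $N^9$ edges apart. We have
$$\|Z\|_*^2=O(N^{-5}+\delta^2N^5)\,\|W\|^2=O(N^{-5})\,\|W\|^2.$$
The matrix $W-Z$ is constant on each gadget, so Lemma \ref{lem:coercive} gives
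$$0\le F(W-Z)=F_0(W-Z)=F_0(W)+O(N^{-5/2}\|W\|^2).$$
By \eqref{eq:sharp}, the error is $o(\delta^4)$. Keeping only the component $W\cdot u_j$ on gadget $j$, we conclude that
\begin{equation}\label{eq:local}
F(W)\ge\delta^4\sum_j\mathcal D_j(y-y^\rho)-o(\delta^4).
\end{equation}

\smallskip
\emph{Step 5: The problem on one gadget.}
From now on, in $\xi$, $y^\sigma$ and $\mathcal D=\mathcal D_j$, we replace $s$ by $20$ and the chord weight by $1/(4D^2)$. By \eqref{eq:sharp}, this does not affect \eqref{eq:diff}--\eqref{eq:local}. For any of the eight states $\sigma$ of a gadget, extend $y$ to the sliders in state $\sigma$, and put
$$J_\sigma(y)=\mathcal D(y)-\sum_{|k|\le60}\big(2y_k-y_{61}-y_{-61}+(\xi_k^\sigma)^2\big).$$
Write $y=a+b\xi^\sigma+f$, where $f$ vanishes at the terminals. Then
$$J_\sigma(y)=(2D+1)b^2-2\mu_\sigma b+\mathcal D(f)-2\sum_kf_k-\sum_k(\xi_k^\sigma)^2.$$
The minimum is attained at $\widehat y^{\,\sigma}=y^\sigma+\mu_\sigma\xi^\sigma/(2D+1)$, and equals
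$$-\frac{\mu_\sigma^2}{2D+1}-\sum_{k,l}g(\xi_k^\sigma,\xi_l^\sigma)-\sum_k(\xi_k^\sigma)^2=\text{const}+\frac{\mu_\sigma^2}{2D(2D+1)}-\sum_k(\xi_k^\sigma-k)^2.$$
Here we used \eqref{eq:green} and $\sum_{k<l}(\xi_l^\sigma-\xi_k^\sigma)=2\sum_kk\xi_k^\sigma$. By \eqref{eq:centered}, the last sum in the display does not depend on $\sigma$. Hence, for a constant $J_*$,
\begin{equation}\label{eq:J}
J_\sigma(y)=J_*+\frac{\mu_\sigma^2}{121\cdot122}+\mathcal D(y-\widehat y^{\,\sigma}).
\end{equation}
In particular, $\mathcal D(y-y^\rho)=J_\rho(y)-J_*$.

Choose $\sigma$ at random, with independent entries and $\mathbb P(\sigma_k=1)=t_k$. Combining \eqref{eq:move}, \eqref{eq:diff}, \eqref{eq:round} and \eqref{eq:local} gives
\begin{equation}\label{eq:sumI}
\delta^{-4}F(X)\ge\sum_jI_j-o(1),\qquad I_j=\mathbb E\,J_\sigma(y)-J_*+\sum_{\text{sliders }k}t_k(1-t_k)\,4d_k\big(d_k-\Theta_k(y)\big),
\end{equation}
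where $I_j$ is computed on gadget $j$.

Fix a state $\sigma$ and let $f=y-\widehat y^{\,\sigma}$. We have $\Theta_k(\widehat y^{\,\sigma})=3$, and so, since $d_k\ge10$,
$$4d_k\big(d_k-\Theta_k(y)\big)\ge2d_k^2-12d_k-2\Theta_k(f)^2\ge80-2\Theta_k(f)^2.$$
The three functionals $\Theta_k$ involve six distinct edges of weight $1/2$, so $\sum_k\Theta_k(f)^2\le\mathcal D(f)$. Using $t_k(1-t_k)\le1/4$ and \eqref{eq:J}, and averaging over $\sigma$, we obtain
$$I_j\ge\mathbb E\Big[\frac{\mu_\sigma^2}{121\cdot122}+\frac12\mathcal D(y-\widehat y^{\,\sigma})\Big]+80\sum_kt_k(1-t_k)\ge0.$$
Since $F(X)\le\delta^5$, inequality \eqref{eq:sumI} shows that $I_j=o(1)$, uniformly in $j$. Thus, on each gadget, a single state $\sigma$ has probability $1-o(1)$. This state has $\mu_\sigma=0$, so it is balanced, and $\mathcal D(y-y^\sigma)=o(1)$. From now on, $\sigma$ is the balanced state of $H$ obtained in this way.

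\smallskip
\emph{Step 6: Moving the sliders into state $\sigma$.}
Let $X''$ be obtained from $X$ by this move, and let $t_k'=\min\{t_k,1-t_k\}=o(1)$. Suppose that $\sigma_k=-1$; the other case is symmetric. The slope of $y^\sigma$ between $k-1$ and $k+1$ is $D-(k+61)=-(k+\frac12)$. Hence the bracket in \eqref{eq:diff} equals
$$-4d_k\Big(k+\frac12\Big)+4kd_k+o(1)=-2d_k+o(1).$$
Also $\Theta_k(y)=3+o(1)$. By \eqref{eq:round},
$$|E|^2-|E^-|^2\le t_k'\delta^2\big(-4d_k^2+10d_k+o(1)\big)\le-2t_k'\delta^2.$$
By \eqref{eq:pocket}, the slider moves a distance $O(t_k'\delta)$. The means $\overline X$ and $\overline{X''}$ are $O(N\delta^{3/2})$, so the weak edges and the last term of $F$ change by $o(\delta^4)\sum t_k'$ in total. Therefore
$$F(X)\ge F(X'')+\delta^4\sum_{\text{sliders}}t_k'.$$
Write $X''=X^\sigma A''+U''$, with the columns of $U''_\Gamma$ orthogonal to those of $X_\Gamma^\sigma$. By Lemma \ref{lem:coercive}, $F(X'')\ge c\|U''\|^2$. It follows that $F(X)\ge0$ and
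$$|X-X^\sigma A''|_\infty=O\big(\delta^{-3}F(X)+\sqrt{F(X)/\delta}\,\big).$$
As $F(X)\le\delta^5$, the first term is at most the second.
\end{proof}

\subsection{Removing the Weights}\label{app:unweight}

\begin{proof}[Proof of Lemma \ref{lem:unweight}]
For each edge $\{u,v\}$ of $H$, draw a path of new vertices across the edge, and join every vertex of the path to both $u$ and $v$. If $\{u,v\}$ is an inner edge, delete it. If it belongs to $\Gamma$, keep it, and draw the path entirely on its inner side. In each inner face of $H$, add a vertex joined to the three corners and to the three path ends lying in that face. The result is a triangulated disk in which $\Gamma$ is an induced cycle.

We adjust the conductances by deleting edges. Let $r\ge\max\{25,B\}$ be an integer, to be chosen at the end. For $2\le j\le r$, a \emph{block of type $j$} consists of $2r+j+1$ consecutive path vertices, of which those numbered $r+1$ and $r+j+1$ lose their edge to $u$. Each path consists, in order, of $r$ vertices, one \emph{marked} vertex, $4r$ blocks each followed by a marked vertex, some number of further marked vertices, and $r$ final vertices. Let $G$ be the resulting graph.

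Each deletion merges two triangles into a quadrilateral, whose opposite corners share no other face. So every face of $G$ is bounded by a cycle, and any two faces meet in at most a vertex or an edge. A simple plane graph with these properties is three-connected.

Fix values $x$ on $V(H)$, let $\osc x=\max x-\min x$, and let $\mathcal E(x)$ be the least energy of an extension of $x$ to $G$. On the path belonging to $\{u,v\}$, write the minimizing extension as $\frac12(x_u+x_v)+f_i$. By the maximum principle, $|f_i|\le\osc x$. At each inner path vertex that has both of its edges to $u$ and $v$, we have $4f_i=f_{i-1}+f_{i+1}$. Hence $|f_i|\le2^{-r}\osc x$ at every marked vertex. Imposing $f_i=0$ at all marked vertices therefore raises the minimum by only $O(n4^{-r})(\osc x)^2$, and it splits the minimization into independent pieces.

The piece in a face of $H$ contributes a quadratic form in the three corner values that is invariant under translation and cyclic permutation. It is thus a multiple of the Laplacian of the triangle. The piece at the free end of a path contributes a multiple of $(x_u-x_v)^2$. Together with the edges of $\Gamma$, these pieces contribute a conductance $c_{uv}=O(r)$ to each edge of $H$. It is rational, computable in polynomial time, and independent of the choice of blocks. Each marked vertex contributes a conductance $1/2$.

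Now consider a block of type $j$, with $k=2r+j+1$ vertices, and take $x_u-x_v=1$. Its energy is
$$\frac k2+f^TAf-\sum_{i\in I}\Big(f_i-\frac12\Big)^2,\qquad I=\{r+1,r+j+1\},$$
where $A$ is tridiagonal with entries $-1,4,-1$. Put $\lambda=2-\sqrt3$ and $\gamma=1/\sqrt{12}$. For $i,i'\in I$, we have $[A^{-1}]_{ii'}=\gamma\lambda^{|i-i'|}+O(2^{-r})$. By symmetry, the minimizer takes a common value $z$ on $I$. Up to $O(2^{-r})$, the conductance of the block is therefore
$$\frac k2+\min_z\Big[\frac{2z^2}{\gamma(1+\lambda^j)}-2\Big(z-\frac12\Big)^2\Big]=\frac k2-b_j,\qquad b_j=\frac1{2(1-\gamma-\gamma\lambda^j)}.$$
Let $b_\infty=\frac1{2(1-\gamma)}$. The numbers
$$e_j=b_j-b_\infty=\frac{\gamma\lambda^j}{2(1-\gamma)(1-\gamma-\gamma\lambda^j)}$$
satisfy $e_2>1/50$ and $2\le e_j/e_{j+1}\le4$ for $j\ge2$. The greedy algorithm thus writes any number in $[0,1/2]$, with error at most $e_r$, as a sum of at most $25+3r\le4r$ terms from $\{e_2,\dots,e_r\}$. After padding with copies of $e_r$, there are exactly $4r$ terms, and the error is $O(r2^{-r})$.

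Let $k_{uv}$ be the number of marked vertices and block vertices on the path. For any choice of blocks, $k_{uv}$ can be made equal to any integer that is at least $20r^2$. The total conductance assigned to $\{u,v\}$ is
$$c_{uv}+\frac{k_{uv}}2-4rb_\infty-\sum_{\text{blocks}}e_j+O(r2^{-r}).$$
Let $\Lambda$ be an integer of order $Kr^2$, with a sufficiently large constant. Choose $k_{uv}\ge20r^2$ so that $c_{uv}+k_{uv}/2-4rb_\infty-\Lambda w_{uv}$ lies in $[0,1/2]$, and choose the blocks to represent this number. All of these computations take place in $\mathbb Q(\sqrt3)$, and $r\le n\le\poly(K,r)$. We obtain
$$\big|\mathcal E(x)-\Lambda\langle L_Hx,x\rangle\big|\le2^{-r}\poly(K,r)\,(\osc x)^2.$$
Since $H$ is connected, $(\osc x)^2\le K^2\langle L_Hx,x\rangle$. For a suitable $r=O(B+\log K)$, the right side is thus at most $2^{-B}\Lambda\langle L_Hx,x\rangle$. Minimizing over the values of $x$ on $V(H)\setminus\Gamma$ gives the stated bounds on $S_G$.
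\end{proof}

\end{document}
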